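\documentclass[12pt,a4paper]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Disciplinary Silence and False Confirmation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What is the best way to tell a forecaster about a colleague's opinion? Lukyanov (2026) gives sufficient conditions under which the best truthful disclosure policy is disciplinary silence, which reveals just enough agreements to make an unconfirmed forecaster follow new evidence. We remove his six auxiliary conditions, allow arbitrary messages, and determine the optimal rule on the whole of his feasibility region. Apart from ties it is unique. It is full disclosure, disciplinary silence, or a rule that also sends confirmation after some disagreements. In the last two cases silence lies exactly at the revision threshold. All three cases occur on open sets of parameters. Wherever disciplinary silence is defined, we give a necessary and sufficient condition for it to be optimal among all rules. We also solve the original problem of truthful disclosure, in which it can be best to reveal nothing or to reveal only disagreements.
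\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose two analysts have each predicted whether a project will succeed, and each will be asked again when more evidence has arrived. An analyst who wants to appear able may keep her first prediction although the new evidence contradicts it. A manager who has read both predictions can influence this choice. News that the colleague disagrees makes the analyst readier to revise, and news that the colleague agrees makes her less ready. The manager cannot give bad news all the time. How should she divide the cases between good and bad news?

\citet{L26} poses this problem for a platform that either shows one expert the other's first report or says nothing. His candidate solution, \emph{disciplinary silence}, hides all disagreements and reveals the smallest share of agreements for which silence induces full revision. His Theorem~5.1 proves that this is the best reveal-or-silence policy under a feasibility condition, which keeps first reports truthful, and six further inequalities. Two questions remain. What is optimal when the inequalities fail? And can the platform do better with other messages?

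One might hope that disciplinary silence is always optimal. It is not, but one of its two features is general. The rule places silence exactly at the threshold for revision, and it makes confirmation conclusive. Our main result, Theorem~\ref{thm:main}, shows that the first feature holds whenever persistence is costly to the decision maker, with no condition on the curvature of the experts' response. The platform is then left with one number to choose, the probability of sending confirmation after a \emph{disagreement}. Such false confirmations weaken good news and so reduce the persistence that follows it.

On the whole of Lukyanov's feasibility region this gives a complete solution. Let $\Delta$ be the accuracy lost on agreements when they are revealed, relative to full revision. If $\Delta<0$, full disclosure is the unique optimum. This can happen because a revision is better evidence when few weak experts revise. If $\Delta>0$, either disciplinary silence is optimal outright or the sign of one strictly concave function decides between it and a unique rule with false confirmations. At the parameters that Lukyanov verifies, his rule turns out to be uniquely optimal among all rules (Corollary~\ref{cor:simple}). Theorem~\ref{thm:rs} solves his reveal-or-silence problem on the same region, again without the six inequalities.

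We keep his model, his class of informative equilibria and his restriction that only one expert receives feedback. Our criterion for the optimality of disciplinary silence does not need the feasibility condition, and neither does the solution when persistence is costly. One case is left without an explicit solution. If the feasibility condition fails and some message makes persistence beneficial, we show only that disciplinary silence is not optimal and that an optimal rule needs at most four messages.

\subsection{Related literature}

The reluctance to change one's mind studied here goes back to \citet{Li07}, and reputational cheap talk more generally to \citet{OS06}. From \citet{L26} we take the model, the equilibrium response to a message, the argument for truthful first reports and the division of accuracy into agreement and disagreement histories. We also use his partial-fraction form of the response. He combines it with an assumption on a second derivative. We obtain a concavity property that needs no such assumption, using the classical fact that the negative reciprocal of a Pick function is again a Pick function.

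With arbitrary messages the problem is one of concavification \citep{KG11}, and the work lies in finding where the supporting line touches. \citet{KT26} and \citet{JR26} do this for public information released before cheap talk by a biased sender. Their value functions, like ours, have concave pieces joined at upward kinks. Their kinks come from changes in the number of equilibrium messages, whereas ours come from changes in the decision maker's action. The bound of four messages is an instance of the support bounds for constrained persuasion in \citet{LT19} and \citet{DS18}.

Sections~\ref{sec:model} and~\ref{sec:response} describe the model and the experts' behaviour. Section~\ref{sec:cost} computes the cost of persistence. Section~\ref{sec:optimal} contains the main theorem and Section~\ref{sec:rs} returns to truthful disclosure. The appendix proves two comparisons on which the theorem rests.

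\section{Environment and design problem}\label{sec:model}

\subsection{Experts and signals}

The state $\theta\in\{0,1\}$ has a uniform prior. Each of two experts, A and B, privately knows her type $\tau\in\{L,H\}$. Types are independent of each other and of the state, and $H$ has probability $\omega\in(0,1)$. At dates $t=1,2$ an expert sees a binary signal that equals $\theta$ with probability $p_{\tau t}$, where $1/2<p_{Lt}<p_{Ht}<1$. Signals are independent given the state and the types. Write
\[
\kappa_{\tau t}=\frac{p_{\tau t}}{1-p_{\tau t}},\qquad
\eta_\tau=\frac{\kappa_{\tau2}}{\kappa_{\tau1}},\qquad
q=\omega p_{H1}+(1-\omega)p_{L1},\qquad \gamma=\frac q{1-q}.
\]
We assume $\eta_H>\eta_L\ge1$ and abbreviate $\eta_L$ to $\eta$.

\subsection{Timing and feedback rules}

Each expert files a binary report after each signal. Between the two rounds the platform sends B a message from a finite set. A \emph{feedback rule}, announced at the outset, gives the distribution of the message for each pair of first reports. A decision maker sees the four reports and the message and guesses the state. The state is then revealed, and each expert is paid the public posterior probability that her type is $H$.

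For a given first report of B, let $\alpha_i$ and $\delta_i$ be the probabilities of message $i$ when A agrees and when she disagrees. We call $\alpha_i/\delta_i\in[0,\infty]$ the \emph{odds} of the message, and we identify messages with equal odds. A rule is \emph{symmetric} if these probabilities do not depend on B's first report. A \emph{mixture} of rules selects one of them by a public lottery, which may depend on that report.

The reveal-or-silence policy $(\alpha,\delta)$ is the symmetric rule whose three messages have probabilities $(\alpha,0)$, $(0,\delta)$ and $(1-\alpha,1-\delta)$. Sealing is the policy $(0,0)$ and full disclosure is the policy $(1,1)$.

\subsection{Equilibrium and objective}

\begin{definition}
A sequential equilibrium is \emph{regular-monotone} if first reports are truthful, an expert whose signals agree repeats her report, and after conflicting signals the high type revises while the low type repeats with some probability $h<1$. We call $h$ her \emph{persistence}. For B it may depend on her first report and the message. A rule is \emph{implementable} if it has such an equilibrium.
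\end{definition}

A rule is \emph{optimal} if it maximises accuracy, the probability of a correct guess, among implementable rules.

\section{Reputational response to a message}\label{sec:response}

This section restates, for arbitrary messages, the arguments of \citet[Lemmas~3.1 and~3.2, Propositions~3.6 and~4.5]{L26}.

\subsection{Wages and persistence}

Put $\ell=(1-\omega)p_{L1}(1-p_{L2})$ and $m=(1-\omega)(1-p_{L1})p_{L2}=\eta\ell$. Each of an expert's two reports is correct or incorrect. At persistence $h$ the patterns $CC,CI,IC,II$ have probabilities
\begin{align*}
A_h&=\omega p_{H1}p_{H2}+(1-\omega)p_{L1}p_{L2}+\ell h,\\
B_h&=\omega p_{H1}(1-p_{H2})+\ell(1-h),\\
C_h&=\omega(1-p_{H1})p_{H2}+m(1-h),\\
D_h&=\omega(1-p_{H1})(1-p_{H2})+(1-\omega)(1-p_{L1})(1-p_{L2})+mh.
\end{align*}
We drop the subscript when $h=0$. Given the state, the likelihoods of the message and of the other expert's reports cancel from the posterior odds of an expert's type. The wage $W_\chi(h)$ for pattern $\chi$ is therefore the share of the first term in the corresponding sum. With $h^\dagger=(p_{H2}-p_{L2})/(1-p_{L2})$ and $h_*=h^\dagger/\kappa_{L2}$, the two wage gaps are
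\begin{align*}
G_C(h)&=W_{CC}-W_{CI}=\frac{\omega p_{H1}\ell\,(h^\dagger-h)}{A_hB_h},\\
G_I(h)&=W_{IC}-W_{II}=\frac{\omega(1-p_{H1})m\,(h_*+h)}{C_hD_h}.
\end{align*}
As $h$ rises, $W_{CC}$ and $W_{II}$ fall while $W_{CI}$ and $W_{IC}$ rise. Hence
\begin{equation}\label{eq:r}
r(h)=\eta\,\frac{G_I(h)}{G_C(h)}
=\frac{\eta^2}{\kappa_{H1}}\,\frac{h_*+h}{h^\dagger-h}\,\frac{A_hB_h}{C_hD_h}
\end{equation}
increases strictly on $[0,h^\dagger)$ from $r_0=r(0)$ to infinity. Let $Q_0=r_0/\eta$.

Message $i$ has probability $x_i=q\alpha_i+(1-q)\delta_i$ when B's first report is correct and $y_i=(1-q)\alpha_i+q\delta_i$ when it is not. Put $\lambda_i=x_i/y_i\in[1/\gamma,\gamma]$. After conflicting signals, type $\tau$'s gain from repeating has the sign of $\lambda_iG_C-\eta_\tau G_I$. Persistence after the message is thus $h_i=0$ if $\lambda_i\le r_0$, and solves $r(h_i)=\lambda_i$ otherwise. The high type strictly prefers to revise in both cases.

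From now on we assume
\begin{equation}\label{eq:standing}
1/\gamma<r_0<1 .
\end{equation}
This is the range in which disciplinary silence is defined. There is persistence without feedback, and a revealed disagreement more than suffices to remove it. Define $s$ and $f$ by $r(s)=1$ and $r(f)=\gamma$. A's persistence is always $s$. The message that gives likelihood ratio $r(h)$ has odds
\begin{equation}\label{eq:o}
o(h)=\frac{\gamma r(h)-1}{\gamma-r(h)},\qquad 0\le h<f .
\end{equation}
This function rises from $o_0=o(0)\in(0,1)$ through $o(s)=1$ to infinity. \emph{Disciplinary silence} is the policy $(\alpha_0,0)$ with $\alpha_0=1-o_0$.

\subsection{Truthful first reports}

Consider a symmetric rule. If type $\tau$ of B files a first report that is correct with probability $p$ and then behaves optimally, she expects
\begin{multline*}
U_\tau(p)=\sum_i\sum_{v\in\{p_{\tau2},\,1-p_{\tau2}\}}\max\bigl\{pvx_iW_{CC}(h_i)+(1-p)(1-v)y_iW_{II}(h_i),\\
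pvx_iW_{CI}(h_i)+(1-p)(1-v)y_iW_{IC}(h_i)\bigr\}.
\end{multline*}

\begin{lemma}\label{lem:impl}
A symmetric rule is implementable if and only if $\lambda_i\kappa_{L1}\kappa_{L2}\ge Q_0$ for every message and $U_\tau(p_{\tau1})\ge U_\tau(1-p_{\tau1})$ for both types. All these inequalities are strict if every $\lambda_i\ge Q_0$.
\end{lemma}

\begin{proof}
Suppose every $\lambda_i\ge Q_0$. Then $1\le\lambda_iG_C(h_i)/G_I(h_i)\le\eta\le\eta_\tau$, so following the second signal is optimal after a truthful first report and after a false one. Therefore $U_\tau(p_{\tau1})-U_\tau(1-p_{\tau1})$ equals
\[
(2p_{\tau1}-1)\sum_i\bigl[x_iW_{CI}(h_i)-y_iW_{II}(h_i)+p_{\tau2}\{x_iG_C(h_i)-y_iG_I(h_i)\}\bigr].
\]
The sum is at least $W_{CI}(0)-W_{II}(0)>0$. This proves the second claim. Since $Q_0<1$, it also shows that A's incentives are always satisfied.

In the first claim, the condition on $\lambda_i$ says that B repeats after agreeing signals when $h_i=0$. When $h_i>0$ she always does. The condition on $U_\tau$ says that her first report is truthful. The high type generates every pair of reports, so Bayes' rule fixes all wages, and type-independent trembles give consistency.
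\end{proof}

In particular, every symmetric rule is implementable under Lukyanov's \emph{feasibility condition}
\begin{equation}\label{eq:feas}
\gamma Q_0\le1 .
\end{equation}
We impose it only where stated.

\section{The cost of persistence}\label{sec:cost}

\subsection{Agreements and disagreements}

Define $\sigma=m^2-\ell^2\ge0$, $J_0=mC-\ell B$, $N_0=\ell A-mD$, and
\begin{gather*}
K=mA-\ell D,\qquad L=\ell C-mB,\qquad \Pi=A_sB_s-C_sD_s,\\
J=mC_s-\ell B_s=J_0-\sigma s,\qquad N=\ell A_s-mD_s=N_0-\sigma s .
\end{gather*}
The values of $K$ and $L$ do not change if the probabilities are evaluated at another $h$. The sign of $\Pi$ tells us whether A's final report is more reliable when it is a repetition or when it is a revision.

\begin{lemma}\label{lem:basic}
The following inequalities hold.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item $A>\gamma C$, $B>\kappa_{L1}D$ and $AB<\gamma^2CD$.
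\item $L>0$, $J\ge\eta L$ and $K\ge\eta\kappa_{H1}L$.
\item $K>\gamma J_0$, $N_0>\gamma L$ and $J_0>\sigma C/m\ge\sigma$.
\item If $\Pi>0$, then $N>L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A+B=q$ and $C+D=1-q$. Both $A/q$ and $C/(1-q)$ are averages of $p_{H2}$ and $p_{L2}$, and the first gives more weight to $p_{H2}$. Thus $1/2<C/(1-q)<A/q$. Also $B/D$ is an average of $\kappa_{H1}$ and $\kappa_{L1}$. This proves (i). For (ii), use $\eta_H>\eta$ and
\begin{gather*}
L=\omega\ell\{(1-p_{H1})p_{H2}-\eta p_{H1}(1-p_{H2})\},\qquad J-\eta L=(\eta m-\ell)B_s,\\
K\ge\omega\ell\{\eta p_{H1}p_{H2}-(1-p_{H1})(1-p_{H2})\}.
\end{gather*}
Part (iii) follows from $J_0-\sigma C/m=L/\eta$ and
\[
K-\gamma J_0=m(A-\gamma C)+\ell(\gamma B-D),\qquad N_0-\gamma L=\ell(A-\gamma C)+m(\gamma B-D).
\]
If $\Pi>0$, then $N/A_s>L/C_s>0$. Since $A_s>C_s$, this gives (iv).
\end{proof}

Fix B's first report and a message after which her persistence is $h$. The decision maker picks the state with the larger likelihood. Summed over the final reports, the larger likelihoods after agreement and after disagreement are $\alpha_iV_a(h)$ and $\delta_iV_d(h)$, where $\vee$ denotes the maximum and
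\begin{align*}
V_a(h)&=(A_sA_h\vee D_sD_h)+(A_sB_h\vee D_sC_h)+(B_sA_h\vee C_sD_h)+(B_sB_h\vee C_sC_h),\\
V_d(h)&=(A_sC_h\vee D_sB_h)+(A_sD_h\vee D_sA_h)+(B_sC_h\vee C_sB_h)+(B_sD_h\vee C_sA_h).
\end{align*}
The outer maxima are settled by $A_h>D_h$ and $C_h>B_h$. The inner differences in $V_d$ are $K(h-s)$ and $L(h-s)$, and those in $V_a$ give
\begin{equation}\label{eq:Va}
V_a(h)=\text{constant}-Jh+\{J(h-s)-\Pi\}^++\{N(h-s)-\Pi\}^+ .
\end{equation}
Define the two costs of persistence by $c(h)=V_a(0)-V_a(h)$ and
\[
k(h)=V_d(0)-V_d(h)=K\min\{h,s\}-L(h-s)^+ ,
\]
and put $\Delta=c(f)$. Both costs are concave and vanish at zero. If $\Pi>0$, then $c(h)\le Jh$, with equality for $h\le\bar h=s+\Pi/\max\{J,N\}$.

The accuracy of a symmetric rule is $V_a(0)+V_d(0)$ minus its \emph{loss}
\begin{equation}\label{eq:loss}
\sum_i\{\alpha_ic(h_i)+\delta_ik(h_i)\}.
\end{equation}
The loss of an asymmetric rule is the average of \eqref{eq:loss} over B's two first reports.

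\subsection{A concavity property}

\begin{lemma}\label{lem:concave}
For every $t\in[0,f]$, the function $h\mapsto o(h)(t-h)$ is strictly concave on $[0,f)$. Moreover, $r(h)C_h/A_h$ is increasing on $[0,f]$.
\end{lemma}

\begin{proof}
Regard \eqref{eq:r} as a rational function on the real line. Its zeros and poles alternate:
\begin{equation}\label{eq:interlace}
-A/\ell<-D/m<-h_*<h^\dagger<B/\ell<C/m .
\end{equation}
Here we use $K>0$, $D-mh_*=(1-p_{H2})(1-q)$, $h^\dagger<1<B/\ell$ and $L>0$. Thus $(h_*+h)/D_h$ and $B_h/(h^\dagger-h)$ are increasing on $[0,f]$, which proves the second claim.

By \eqref{eq:interlace}, $r$ tends to $+\infty$ as $h$ rises to any pole, and it tends to $-1/\kappa_{H1}$ at infinity. So $r$ is this constant plus three terms $w/(\xi-h)$ with $w>0$, and $r'>0$ away from the poles. The equation $r=\gamma$ therefore has three simple roots. One is below $-D/m$, one is $f$, and one lies in $(h^\dagger,C/m)$. Summing over these roots $\zeta$,
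\[
o(h)=-\gamma+\frac{\gamma^2-1}{\gamma-r(h)}=\text{constant}+\sum_\zeta\frac{\gamma^2-1}{r'(\zeta)(\zeta-h)} .
\]
The second derivative of $(t-h)/(\zeta-h)$ is $2(t-\zeta)/(\zeta-h)^3$. On $[0,f)$ it is nonpositive for $\zeta=f$ and negative for the other two roots.
\end{proof}

We write $n(h)=o(h)(f-h)$. Concavity of $c$ gives $\Delta-c(h)\le\Delta(1-h/f)$, and so
\begin{equation}\label{eq:F}
F(h):=o(h)\{\Delta-c(h)\}-k(h)\le o_0\Delta+\frac\Delta f\{n(h)-n(0)\}-k(h).
\end{equation}
A message with odds $o(h)$ contributes $\alpha_i\Delta-\delta_iF(h)$ to the loss. Thus $\delta_iF(h)$ is the gain from sending it instead of disclosing A's report in the same cases.

\subsection{Disciplinary rules}

To bring silence down to odds $o_0$, the platform must remove an excess $\alpha_0$ of agreements from it. A message with odds $o(h)$ removes $\alpha_i-o_0\delta_i$ of this excess. Its loss per unit removed is
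\[
P(h)=\frac{o(h)c(h)+k(h)}{o(h)-o_0}\quad(0<h<f),\qquad P(f)=\Delta .
\]
The function $P$ is continuous on $(0,f]$, and for $h<f$ it satisfies
\begin{equation}\label{eq:PF}
\{o(h)-o_0\}\{P(h)-\Delta\}=o_0\Delta-F(h).
\end{equation}
Let $P^*$ be the minimum of $P$ on $[s,f]$. A \emph{minimiser} of $P$ will always mean a minimiser on this interval.

\begin{definition}
For $h\in[s,f]$, the \emph{disciplinary rule} $\pi_h$ sends confirmation with probability
\[
\varphi(h)=\frac{\alpha_0}{o(h)-o_0},\qquad\varphi(f)=0,
\]
after a disagreement and with probability $\alpha_0+o_0\varphi(h)$ after an agreement. Otherwise it is silent.
\end{definition}

For $h>s$, silence under $\pi_h$ has odds $o_0$ and confirmation induces persistence $h$. The rule $\pi_f$ is disciplinary silence and $\pi_s$ is sealing. Each $\pi_h$ has loss $\alpha_0P(h)$. Each is implementable by Lemma~\ref{lem:impl}, because its messages have $\lambda_i\ge r_0\ge Q_0$.

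The next result rules out bad news that is too weak to induce full revision. It is proved in Appendix~\ref{app:bad}.

\begin{proposition}\label{prop:bad}
If $\Delta\ge0$, then $P(h)>P^*$ for every $h\in(0,s]$.
\end{proposition}

The second comparison concerns inconclusive good news after which the decision maker sometimes trusts a revision more than a repetition. It is proved in Appendix~\ref{app:good}.

\begin{proposition}\label{prop:good}
Assume \eqref{eq:feas} and let $h\in[s,f)$. If $\Pi\le0$, then $F(h)<0$. If $\Pi>0$ and $h\ge\bar h$, then $F(h)<0$ or $F(h)\le F(s)$.
\end{proposition}

\section{Optimal feedback}\label{sec:optimal}

\subsection{Global optimality among all rules}

Theorem~5.1 of \citet{L26} assumes \eqref{eq:standing}, \eqref{eq:feas} and $\eta>1$. It further assumes $\gamma\ge\eta$, $A_sB_f>D_sC_f$, $r''(0)\ge0$, $K\ge\gamma J$ and two comparisons of policy values. It concludes that disciplinary silence is the unique best reveal-or-silence policy. The following theorem uses none of these six inequalities and covers every feedback rule.

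\begin{theorem}\label{thm:main}
Suppose $\eta_H>\eta_L\ge1$ and $1/\gamma<r_0<1$.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item If $P^*\ge0$, the least loss is $\alpha_0P^*$. Every minimiser $h$ of $P$ exceeds $s$, and $\pi_h$ is optimal. If $P^*>0$, every optimal rule is a mixture of these rules.
\item Disciplinary silence is optimal if and only if $P^*=\Delta\ge0$.
\item Suppose also that $\gamma Q_0\le1$. If $\Delta<0$, full disclosure is the unique optimal rule. If $\Delta=0$, full disclosure and disciplinary silence are both optimal. If $\Delta>0$ and $\Pi\le0$, disciplinary silence is the unique optimal rule.
\item Suppose $\gamma Q_0\le1$, $\Delta>0$ and $\Pi>0$. Then
\[
\Psi(h)=o(h)(\Delta-Jh)-o_0\Delta-Ks+L(h-s)
\]
is strictly concave on $[s,f)$. If $\Psi$ is negative throughout, disciplinary silence is the unique optimal rule. If $\Psi$ takes a positive value, the unique optimal rule is $\pi_{h^*}$, where $h^*\in(s,f)$ is the unique minimiser of
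\[
\widetilde P(h)=\frac{Jh\,o(h)+Ks-L(h-s)}{o(h)-o_0}.
\]
This rule confirms a positive share of disagreements. If $\Psi$ attains a maximum of zero at $h^*$, both $\pi_{h^*}$ and disciplinary silence are optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds below hold message by message, so they apply to asymmetric rules as well.

(i) Since $\Delta\ge P^*\ge0$, Proposition~\ref{prop:bad} applies. We claim that every message satisfies
\begin{equation}\label{eq:dual}
\alpha_ic(h_i)+\delta_ik(h_i)\ge P^*(\alpha_i-o_0\delta_i).
\end{equation}
If its odds are at most $o_0$, the left side is zero and the right side is nonpositive. Otherwise the left side is $P(h_i)(\alpha_i-o_0\delta_i)$, and $P(h_i)\ge P^*$, strictly if $h_i\le s$. Summing \eqref{eq:dual} shows that the loss is at least $\alpha_0P^*$, which $\pi_h$ attains at a minimiser. If $P^*>0$, equality in \eqref{eq:dual} requires that the odds be $o_0$ or that $h_i$ be a minimiser. A rule with only such messages is the mixture of the rules $\pi_{h_i}$ with weights $(\alpha_i-o_0\delta_i)/\alpha_0$.

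(ii) Sufficiency follows from (i). If $P^*<\Delta$, some $\pi_h$ has a smaller loss than $\pi_f$. If $\Delta<0$, the policy $(\alpha,0)$ has loss $\alpha\Delta<\alpha_0\Delta$ for $\alpha>\alpha_0$. It is implementable for $\alpha$ near $\alpha_0$, since the inequalities of Lemma~\ref{lem:impl} are continuous in $\alpha$ and strict at $\alpha_0$.

(iii) Let $\Delta\le0$. Concavity gives $c\ge\Delta$ on $[0,f]$, so $F(h)\le-Kh<0$ on $(0,s]$. If $\Pi>0$ and $s<h<\min\{\bar h,f\}$, then $F(h)\le-Jh+L(h-s)<0$. Proposition~\ref{prop:good} gives $F(h)<0$ for the remaining $h<f$. Every message thus contributes at least $\alpha_i\Delta$. When $\Delta<0$, equality requires $\alpha_i=0$ or $\delta_i=0$. Full disclosure is implementable and has loss $\Delta$, and disciplinary silence has loss $\alpha_0\Delta$. This proves the first two claims. If $\Delta>0$ and $\Pi\le0$, Proposition~\ref{prop:good} and \eqref{eq:PF} give $P>\Delta$ on $[s,f)$, and (i) applies.

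(iv) Since $0<\Delta\le Jf$, Lemma~\ref{lem:concave} makes $\Psi$ strictly concave. Take $h\in[\bar h,f)$. If $F(h)<0$, then $P(h)>\Delta$. If $F(h)\le F(s)$, then \eqref{eq:PF} and Proposition~\ref{prop:bad} give
\[
P(h)\ge\varphi(h)P(s)+\{1-\varphi(h)\}\Delta>P^* .
\]
Every minimiser other than $f$ therefore lies in $(s,\bar h)$, where $P=\widetilde P$ is positive because $J\ge L$. Hence $0<P^*\le\Delta$ and (i) applies.

As $\widetilde P\ge P$, the minimisers of $P$ in $[s,f)$ are exactly the solutions of $\widetilde P=P^*$. These are the zeros of the nonpositive function $o(h)(P^*-Jh)-o_0P^*-k(h)$. It is strictly concave on $[s,f)$ by Lemma~\ref{lem:concave}, so it has at most one zero. The three cases follow because $\Psi$ has the sign of $\Delta-\widetilde P$.
\end{proof}

False confirmation can help because of the kink in $k$. On disagreements, B's persistence is costly only up to A's level $s$, and beyond that level it is useful. Confirming a disagreement therefore costs at most $Ks$. When $s$ is small, this is a cheap way to dilute the confirmations sent after agreements.

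\subsection{A single sufficient inequality}

\begin{corollary}\label{cor:simple}
If $\Delta>0$ and
\begin{equation}\label{eq:simple}
\Delta(\alpha_0f-s)\le s\{Ks-L(f-s)\},
\end{equation}
then disciplinary silence is the unique optimal rule. This holds for
\[
(p_{L1},p_{L2},p_{H1},p_{H2})=(11/20,\,5/8,\,33/40,\,19/20),\qquad \omega\in[3/8,2/5].
\]
\end{corollary}

\begin{proof}
We have $n(s)-n(0)=\alpha_0f-s$. For $h\in(s,f)$, Lemma~\ref{lem:concave} gives $n(h)-n(0)<(h/s)(\alpha_0f-s)$. By \eqref{eq:F}, \eqref{eq:simple} and concavity of $k$,
\[
F(h)-o_0\Delta<(h/f)k(f)-k(h)\le0 .
\]
So $P>\Delta$ on $(s,f)$, and Theorem~\ref{thm:main}(i) gives the first claim. On the stated interval, \citet[Section~OA.4]{L26} establishes \eqref{eq:standing}, $\Delta=Jf<0.0112$, $s>0.22$, $f<0.55$, $\alpha_0<0.783$, $K>0.0747$ and $L<0.0055$. The left side of \eqref{eq:simple} is then below $0.0024$ and the right side is above $0.0032$.
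\end{proof}

For illustration, keep these precisions and take $\omega=0.55$. Then $s\approx0.066$, $f\approx0.534$, $\Delta\approx0.00875$ and $P(0.4)\approx0.00841$. The rule $\pi_{0.4}$, which confirms about five per cent of disagreements, improves on disciplinary silence.

\subsection{When first-report incentives can bind}

Theorem~\ref{thm:main} identifies an optimal rule unless $\gamma Q_0>1$ and $P^*<0$. In that case part (ii) excludes disciplinary silence, and we have the following weaker description.

\begin{proposition}\label{prop:four}
Some symmetric rule with at most four messages is optimal.
\end{proposition}

\begin{proof}
An implementable rule uses one list of probabilities $(\alpha_i,\delta_i)$ for each first report of B. Choose between the two lists by a fair public coin instead. The loss is unchanged, and each type's truth-telling margin becomes the average of her two original margins. We may therefore consider symmetric rules only.

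Give message $i$ the weight $(\alpha_i+\delta_i)/2$ and the position $\alpha_i/(\alpha_i+\delta_i)$. By Lemma~\ref{lem:impl} the admissible positions form a compact interval. The mean position, which must be $1/2$, the two margins and the loss are weighted averages of continuous functions of the position. Together they range over the convex hull of a compact curve in $\mathbb R^4$. An optimum exists and lies on the boundary of this hull. Carath\'eodory's theorem in a supporting hyperplane represents it by four points of the curve.
\end{proof}

\section{When disclosure must be truthful}\label{sec:rs}

\subsection{The best reveal-or-silence policy}

Assume \eqref{eq:feas}. If $\Delta\le0$ or $\Pi\le0$, the rules in Theorem~\ref{thm:main}(iii) are already reveal-or-silence policies. For the remaining case, attach to each $h\in[0,f)$ the policy $(1-o(h),0)$ if $h\le s$ and the policy $(0,1-1/o(h))$ if $h\ge s$. Put
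\[
\Lambda(h)=\begin{cases}\{1-o(h)\}\Delta+\{K+Jo(h)\}h,&0\le h\le s,\\[2pt] Jh+k(h)/o(h),&s\le h<f.\end{cases}
\]

\begin{theorem}\label{thm:rs}
Suppose $\gamma Q_0\le1$, $\Delta>0$ and $\Pi>0$. The best reveal-or-silence policies are exactly those attached to the minimisers of $\Lambda$. There is at most one minimiser in $[0,s]$ and at most one in $[s,f)$. Disciplinary silence is a best such policy if and only if
\[
\Delta\,o'(0)\le K+o_0J\qquad\text{and}\qquad o(h)(\alpha_0\Delta-Jh)\le k(h)\ \text{ for all }h\in[s,f).
\]
\end{theorem}

\begin{proof}
Every policy is implementable and the loss is continuous, so a best policy exists. A policy with $\delta=1$ has loss $\Delta$. One whose silence has odds below $o_0$ has loss $\alpha\Delta$ with $\alpha>\alpha_0$. Both are worse than disciplinary silence. Any other policy has silence with odds $o(h)$ and loss $\Delta-(1-\delta)F(h)$. At a best policy $F(h)>0$, so $1-\delta$ takes its largest possible value, $\min\{1,1/o(h)\}$. This is the policy attached to $h$.

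For $h\ge\bar h$, Proposition~\ref{prop:good} shows that this policy is strictly worse than disciplinary silence or than sealing. Its loss is at most $\Lambda(h)$, with equality for $h\le\bar h$. The first claim follows.

By Lemma~\ref{lem:concave}, $\Lambda$ is strictly convex on $[0,s]$. Let $p$ be the least value of $\Lambda$, so that $0<p<Jf$. Minimisers in $[s,f)$ are zeros of the nonpositive, strictly concave function $o(h)(p-Jh)-k(h)$, and there is at most one. Finally, the two displayed conditions say that $\Lambda'(0)\ge0$ and that $\Lambda\ge\Lambda(0)$ on $[s,f)$.
\end{proof}

\subsection{The alternatives occur}

The six inequalities of \citet{L26} cannot simply be deleted from his theorem. His conclusion then fails in three different ways.

\begin{proposition}\label{prop:examples}
Each of the following holds on a nonempty open set of primitives with $\eta_H>\eta_L>1$, $1/\gamma<r_0<1$ and $\gamma Q_0<1$.
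\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item Full disclosure is the unique optimal rule.
\item Sealing is the unique best reveal-or-silence policy.
\item The best reveal-or-silence policy reveals some disagreements and no agreement.
\end{enumerate}
In (ii) and (iii) the unique optimal rule sends false confirmations.
\end{proposition}

\begin{proof}
We compute at boundary points of the parameter space. Formula \eqref{eq:r}, its roots and the coefficients are continuous at these points.

(i) Take $\omega=3/7$, $p_{L1}=p_{L2}=1/2$, $p_{H1}=2/3$ and $p_{H2}=1$. Then
\[
7(A_h,B_h,C_h,D_h)=(3+h,\,1-h,\,2-h,\,1+h),\qquad r(h)=\frac{3+h}{2(2-h)},\qquad\gamma=\frac43 .
\]
Thus $\gamma Q_0=1$, $s=1/3$, $f=7/11$, and \eqref{eq:Va} gives $\Delta=-3/539$. Move the precisions slightly into the interior with $\eta>1$. At the boundary precisions $\gamma Q_0$ increases strictly with $\omega$, so a small change in $\omega$ gives $1/\eta<\gamma Q_0<1$. We still have $\Delta<0$, and Theorem~\ref{thm:main}(iii) applies.

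(ii) Take $\omega=0$ and $(\kappa_{L1},\kappa_{L2},\kappa_{H1},\kappa_{H2})=(2,10,10,54)$. Then $\gamma=2$, $\gamma Q_0=2/5$ and
\[
r(h)=\frac{(0.08+h)(10+h)}{(0.8-h)(1+10h)} .
\]
So $r_0=1$, $s=0$, $f>0.3$ and $o'(0)=11.55$. Rescale the probabilities so that $D=1$. Then $(K,J,L,N,\Pi)=(198,96,0,30,30)$ and $\Delta=\min\{96f,30\}>28.8$. Hence $\Delta o'(0)>K+J$. Raise $\kappa_{H1}$ slightly and then take $\omega$ small, so that $s$ is small and positive. On $[0,s]$ we have $\Lambda'=K+Jo-o'(\Delta-Jh)<0$. On $(s,f)$,
\[
\Lambda(h)-\Lambda(s)\ge(J-L)(h-s)-Ks\{1-1/o(h)\}>0,
\]
because the derivative of $1/o$ stays bounded. So $s$ is the only minimiser of $\Lambda$.

(iii) Take $\omega=0$, $p_{H2}=1$ and $(\kappa_{L1},\kappa_{L2},\kappa_{H1})=(1.02,2,2.03)$. Then \eqref{eq:standing} and \eqref{eq:feas} hold strictly, and
\[
o(h)=\frac{0.01+3.05h}{0.0706-3.0706h},\qquad s=\frac1{101},\qquad f=\frac{353}{15353}.
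\]
With $D=1$ we find $K=3.06$, $L=0$, $J=2.9596(1-s)$, $\Pi>0$ and $\bar h>0.027>f$. Thus $\Delta=Jf$, and substitution gives $\Lambda'(0)>0.14$ and $\Lambda(0.013)<0.0569<0.0578<\Lambda(0)$. At nearby interior primitives the minimiser of $\Lambda$ lies in $(s,f)$.

In (ii) and (iii), $\Delta$ and $\Pi$ are positive and disciplinary silence is not optimal. The last claim follows from Theorem~\ref{thm:main}(iv).
\end{proof}

\section{Conclusion}

How bad should bad news be? When persistence is costly, it should be exactly bad enough to make the weaker expert follow her new evidence. What depends on the parameters is the strength of good news. Conclusive confirmation is best at Lukyanov's benchmark, but elsewhere the platform gains by confirming some forecasts that the colleague in fact disputes. A platform that is barred from doing so may prefer to say nothing, or to disclose only disagreements.

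Two problems remain open. We have no explicit optimum when persistence is beneficial and the feasibility condition fails. And if both experts could receive feedback, the platform would also have to choose how their messages are correlated.

\appendix
\section*{Appendix}

\section{A lower bound on the response}\label{app:growth}

In Appendices~\ref{app:growth} and~\ref{app:bad} we write
\[
e=o_0,\qquad\Gamma=\gamma+e,\qquad\Xi=r_0(1+\gamma r_0).
\]
Inverting \eqref{eq:o} gives $r=(1+\gamma o)/(\gamma+o)$. In particular $\Gamma r_0=1+\gamma e$ and $\gamma-r_0=(\gamma^2-1)/\Gamma$.

\begin{lemma}\label{lem:growth}
For $0\le h<f$,
\begin{equation}\label{eq:growth}
\Gamma\Xi\{o(h)-e\}\ge h\,o'(0)\left[\{1+\gamma o(h)\}\frac A{A_h}+\gamma r_0^2\{\gamma+o(h)\}\frac D{D_h}\right].
\end{equation}
Moreover, $s\,o'(0)<\gamma$.
\end{lemma}

\begin{proof}
Let $y=r(h)/r_0$ and
\[
\mu=\frac1{h_*}-\frac mD,\qquad\nu'=\frac1{h^\dagger}-\frac\ell B+\frac mC,\qquad\nu=\nu'+\frac\ell A .
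\]
These numbers are positive by \eqref{eq:interlace}, and $\mu+\nu=r'(0)/r_0$. Since $1/h^\dagger>\ell/B>m/C$, we have $(1-h/h^\dagger)C_h/C\le(1-\nu'h)B_h/B$. Formula \eqref{eq:r} then gives
\[
1+\mu h\frac D{D_h}=\Bigl(1+\frac h{h_*}\Bigr)\frac D{D_h}\le y(1-\nu'h)\frac A{A_h}=y-\nu hy\frac A{A_h},
\]
that is,
\begin{equation}\label{eq:munu}
y-1\ge h\left(\nu y\frac A{A_h}+\mu\frac D{D_h}\right).
\end{equation}

We next show that $\mu\le\gamma r_0\nu$. Put $x=\kappa_{L2}$ and $d_t=\kappa_{Ht}/\kappa_{Lt}$, so that $d_2>d_1>1$. Let $O=W_{II}(0)/\{1-W_{II}(0)\}$. Up to a common factor,
\[
(A,B,C,D,\ell,m)=\bigl(\kappa_{L1}x(1+d_1d_2O),\ \kappa_{L1}(1+d_1O),\ x(1+d_2O),\ 1+O,\ \kappa_{L1},\ x\bigr).
\]
Also $1/h_*=(1+xd_2)/(d_2-1)$ and
\[
Q_0=\frac{(1+d_1O)(1+d_1d_2O)}{d_1(1+O)(1+d_2O)} .
\]
The numerator minus the denominator is $(d_1-1)(d_1d_2O^2-1)$. So $Q_0<1$ implies $d_1d_2O^2<1$, which is equivalent to
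\begin{equation}\label{eq:dd}
d_2(1+d_1O)^2>d_1(1+d_2O)^2 .
\end{equation}
Using $\ell/B<1$, we obtain
\[
(d_2-1)\mu=1+x\frac{1+d_2O}{1+O},\qquad
(d_2-1)x\nu\ge\frac{d_2(1+d_1O)}{1+d_1d_2O}+x\frac{d_2(1+O)}{1+d_2O}.
\]
Multiply the second expression by $Q_0$. By \eqref{eq:dd} its first term becomes at least $1$. Its second term becomes at least $x(1+d_1d_2O)/(1+d_1O)\ge x(1+d_2O)/(1+O)$. Hence $\mu\le xQ_0\nu=\kappa_{L1}r_0\nu\le\gamma r_0\nu$.

Lemma~\ref{lem:concave} gives $yA/A_h\ge1\ge D/D_h$. Moving weight to the smaller term in \eqref{eq:munu},
\[
r(h)-r_0\ge\frac{h\,r'(0)}{1+\gamma r_0}\left(y\frac A{A_h}+\gamma r_0\frac D{D_h}\right).
\]
Now substitute $r(h)-r_0=(\gamma^2-1)(o-e)/\{\Gamma(\gamma+o)\}$ and $r'(0)=(\gamma^2-1)o'(0)/\Gamma^2$ to obtain \eqref{eq:growth}.

At $h=s$ we have $A/A_s\ge r_0$. Dropping the last term of \eqref{eq:growth},
\[
s\,o'(0)\le\frac{(1-e)\Gamma(1+\gamma r_0)}{1+\gamma}=\frac{(1-e)\{2\gamma+(1+\gamma^2)e\}}{1+\gamma}\le\frac{1+\gamma^2}{1+\gamma}<\gamma .\qedhere
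\]
\end{proof}

\section{Proof of Proposition~\ref{prop:bad}}\label{app:bad}

Let $h_J=s+\Pi/J$, the zero of the decreasing affine function $B_sA_h-C_sD_h$.

\subsection{The case \texorpdfstring{$\Pi\le0$}{of reliable revisions}}

Here $h_J\le s$, and \eqref{eq:Va} gives $\Delta\le Jh_J^++(-N)^+f$. We claim that $N_0-\sigma h=\ell A_h-mD_h$ is positive at $h=h_J^+$. At zero this is Lemma~\ref{lem:basic}(iii). At $h_J>0$ it follows from $A_h/D_h=C_s/B_s>\eta$. Thus $(-N)^+\le\sigma(s-h_J^+)$. Since $J$ and $\sigma$ are at most $J_0$, we get $\Delta\le J_0s$. Lemmas~\ref{lem:growth} and~\ref{lem:basic} then give $\Delta o'(0)<\gamma J_0<K$.

Concavity gives $n(h)-n(0)\le hf\,o'(0)$. By \eqref{eq:F}, $F(h)-o_0\Delta\le h\{\Delta o'(0)-K\}<0$ on $(0,s]$. Hence $P(h)>\Delta\ge P^*$ there.

\subsection{The case \texorpdfstring{$\Pi>0$}{of reliable repetitions}}

Let $p_0=(K+eJ)/o'(0)$ and $p=\min\{\Delta,p_0\}\in[0,Jf]$. The function $o(h)(p-Jh)-Kh$ is strictly concave and has a nonpositive derivative at zero. It is therefore below $ep$ on $(0,s]$, which says that $P(h)>p$ there. As $P^*\le\Delta$, it remains to show that $\Delta>p_0$ implies $P^*<p_0$.

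Assume $\Delta>p_0$. By \eqref{eq:Va}, $\Delta\le J\min\{f,h_J\}$, so $p_0/J<\min\{f,h_J\}$.

\medskip\noindent\emph{Step 1: a trial message.} For a number $j\in[1,K/(\gamma J)]$, to be chosen later, set
\[
t=\frac{\gamma j+e}{o'(0)},\qquad\hat h=\frac t{1+e},\qquad\hat o=o(\hat h),\qquad R=\frac{e\hat o}{1+e}-e,\qquad S=\frac{\gamma js}t .
\]
Then $s<t\le p_0/J$ by Lemma~\ref{lem:growth}. It suffices to find $j$ with $R>S$.

Indeed, $tR=\hat o(t-\hat h)-et$, which is at most $\gamma j\hat h$ by Lemma~\ref{lem:concave}. So $R>S$ implies $\hat h>s$ and
\[
\frac{\gamma js+\hat o\hat h}{\hat o-e}<t=\frac{\gamma j+e}{o'(0)} .
\]
Since $\hat o\hat h>es$, it follows that $s/(\hat o-e)<1/o'(0)$. Add $K/J-\gamma j$ times this inequality to the displayed one. The result is $(Ks+J\hat o\hat h)/(\hat o-e)<p_0$, and the left side is at least $P(\hat h)\ge P^*$.

\medskip\noindent\emph{Step 2: bounds at $t$.} Let $a=A_t/A$. Since $t<h_J$, we have $D_t/A_t\le B_s/C_s\le B/C$. Lemma~\ref{lem:basic}(i) gives $D_t/D\le\gamma^2a$. For $u\in[0,1]$ and $o=o(ut)$, inequality \eqref{eq:growth} therefore yields
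\begin{equation}\label{eq:I}
\Gamma\Xi(o-e)\ge u(\gamma j+e)\left[\frac{1+\gamma o}{1-u+ua}+\frac{\gamma r_0^2(\gamma+o)}{1-u+u\gamma^2a}\right].
\end{equation}

We need two bounds on $a$. Direct calculation gives $KC_s=JA_{h_J}\ge JA_t$. If $j=K/(\gamma J)$, then $jA>\gamma jC\ge A+\ell t+mSt$. Thus
\begin{equation}\label{eq:a1}
(1+S)(a-1)\le j-1\qquad\text{when }j=K/(\gamma J).
\end{equation}
For any $j$, Lemma~\ref{lem:concave} and $m/C>\gamma\ell/A$ give $r_0a\le\gamma C_t/C\le\gamma\{1-\gamma(a-1)\}$. Thus
\begin{equation}\label{eq:a2}
a\le\bar\jmath:=\frac{\gamma(1+\gamma)}{\gamma^2+r_0},\qquad\text{where}\quad1-\frac1{\bar\jmath}=\frac{\gamma-1}{\gamma\Gamma}.
\end{equation}
We will take $j=K/(\gamma J)$ or $j=\min\{K/(\gamma J),\bar\jmath\}$. Either choice has $a\le j$, so \eqref{eq:I} also holds with $j$ in place of $a$.

\medskip\noindent\emph{Step 3: a lower bound on $R$.} Make this replacement and take $u=1/(1+e)$. The right side of \eqref{eq:I} becomes
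\[
(\gamma j+e)\left[\frac{1+\gamma\hat o}{e+j}+\frac{\gamma r_0^2(\gamma+\hat o)}{e+\gamma^2j}\right].
\]
With $\hat o$ fixed, its derivative in $j$ is
\[
e(\gamma-1)\left[\frac{1+\gamma\hat o}{(e+j)^2}-\frac{\gamma^2r_0^2(\gamma+\hat o)}{(e+\gamma^2j)^2}\right].
\]
This is nonnegative for $j\ge1$, because $1+\gamma\hat o\ge r_0(\gamma+\hat o)$ and $e+\gamma^2j\ge\gamma(e+j)$. We may thus put $j=1$ in the bound. Using $\gamma/(\gamma^2+e)\ge1/\{\gamma(1+e)\}$,
\[
\Xi(\hat o-e)\ge\frac1{1+e}+\frac{\gamma^2r_0^2}{\gamma^2+e}+\Bigl(\gamma+\frac{r_0^2}\gamma\Bigr)\frac{\hat o}{1+e}.
\]
Define
\[
z=\Gamma r_0^2-\gamma,\qquad\varepsilon=\Xi-\gamma-\frac{r_0^2}\gamma=\frac{(\gamma^2-1)z}{\gamma\Gamma}.
\]
Since $\hat o-e=R+\hat o/(1+e)$ and $\hat o/(1+e)=1+R/e$, we obtain
\begin{equation}\label{eq:R}
\Bigl(\Xi+\frac\varepsilon e\Bigr)R\ge\frac1{1+e}+\frac{\gamma^2r_0^2}{\gamma^2+e}-\varepsilon .
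\end{equation}

\medskip\noindent\emph{Step 4: the case $z\le0$.} Take $j=K/(\gamma J)$. Here $\varepsilon(1+R/e)\le0$, so \eqref{eq:R} gives $\Xi R\ge(1+r_0^2)/(1+e)>r_0$. Moreover,
\[
e\Gamma(1+\gamma r_0)=2\gamma e+e^2+\gamma^2e^2\le(1+\gamma e)^2=\Gamma^2r_0^2\le\gamma\Gamma .
\]
Hence $R>1/(1+\gamma r_0)\ge e/\gamma$. Suppose that $S\ge e/\gamma$. Then \eqref{eq:a1} gives $a\le(\gamma j+e)/\Gamma$, and \eqref{eq:I} at $u=1$ gives $\Xi o>(\gamma+r_0^2/\gamma)o$. This contradicts $\varepsilon\le0$. So $S<e/\gamma<R$.

\medskip\noindent\emph{Step 5: the case $z>0$.} Take $j=\min\{K/(\gamma J),\bar\jmath\}$. Put $w=1-1/j$, $E=\gamma(1-e)$ and $\rho=\gamma(1-r_0)$. Substituting $\Gamma r_0=1+\gamma e$ verifies the identities
\begin{equation}\label{eq:ids}
E(1+e)=e+\frac{1-\Gamma z}\gamma,\qquad E=\rho+\frac{r_0-z}\gamma,\qquad E(1+e)\varepsilon=z(e-z).
\end{equation}
The first gives $E<(\gamma+1)/(2\gamma)$.

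Apply \eqref{eq:I}, with $j$ in place of $a$, at $u=s/t=S/(\gamma j)$, where $o=1$. Divide by $1+\gamma r_0^2$, which exceeds $\Xi$. The bracket becomes $1+\gamma$ times an average of two reciprocals, with weight at least $1/(1+\gamma)$ on the larger. Lower that weight to $1/(1+\gamma)$ and apply Jensen's inequality:
\[
\Gamma(1-e)\ge\frac{u(\gamma j+e)(1+\gamma)}{1-u+uj(\gamma^2-\gamma+1)}=\frac{S(\Gamma-we)(1+\gamma)/\gamma}{1+S(\gamma-1+w/\gamma)} .
\]
Rearranging,
\[
E\ge S\left[\gamma+1-(\gamma-1)E-w\,\frac{\gamma+2e-e^2}\Gamma\right].
\]
By \eqref{eq:a2} the last product is at most $w\Gamma/\gamma\le(\gamma-1)/\gamma^2$. The bracket is therefore at least
\[
\frac{\gamma^3+2\gamma^2-\gamma+2}{2\gamma^2}\ge\frac{(\gamma+1)(\gamma^2+1)}{2\gamma^2}=\frac{\gamma+1/\gamma}{2q}.
\]
The last two identities in \eqref{eq:ids} give
\[
E\Bigl(\Xi+\frac\varepsilon e\Bigr)=E\Bigl(\gamma+\frac{r_0^2}\gamma\Bigr)+\frac{z(e-z)}e\le\Bigl(\gamma+\frac1\gamma\Bigr)\Bigl(E+\frac z\gamma\Bigr)=\Bigl(\gamma+\frac1\gamma\Bigr)\Bigl(\rho+\frac{r_0}\gamma\Bigr).
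\]
Consequently
\begin{equation}\label{eq:S}
\Bigl(\Xi+\frac\varepsilon e\Bigr)S\le\frac{2qr_0}\gamma+2q\rho .
\end{equation}

In \eqref{eq:R}, use $-\varepsilon=\rho(1+r_0)-r_0+r_0^2/\gamma$, $\gamma^2/(\gamma^2+e)\ge1-1/(2\gamma)$ and $r_0^2-r_0=-\rho r_0/\gamma$. This gives
\[
\Bigl(\Xi+\frac\varepsilon e\Bigr)R>\frac{\gamma+r_0^2}{2\gamma}+\Bigl\{1+r_0\Bigl(1-\frac1\gamma\Bigr)\Bigr\}\rho .
\]
Compare this with \eqref{eq:S} term by term. First, $(\gamma+r_0^2)/2\ge\sqrt\gamma\,r_0\ge2qr_0$. Second, $z>0$ implies $r_0>r_0^2>\gamma/\Gamma>q$, and $1+q(1-1/\gamma)=2q$. Hence $R>S$, and the proof is complete.\qed

\section{Proof of Proposition~\ref{prop:good}}\label{app:good}

Assume \eqref{eq:feas}. Let $T=f-s$ and $\vartheta=\lim_{h\uparrow f}n(h)/T$.

\subsection{The response near revealed agreement}

\begin{lemma}\label{lem:theta}
If $Ks<LT$, then $1/\vartheta\le\min\{\gamma,\eta\}$.
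\end{lemma}

\begin{proof}
We first bound $M=1/W_{IC}(s)$. By \eqref{eq:r} and Lemma~\ref{lem:basic}(i),
\[
\frac1\gamma\ge Q_0=\frac{AB}{\kappa_{H1}\kappa_{L1}CD}>\frac A{\kappa_{H1}C}=\frac{W_{IC}(0)}{W_{CC}(0)} .
\]
In particular $\kappa_{H1}>\gamma^2$. The equation $q=\gamma(1-q)$ then gives
\[
\omega p_{H1}+(1-\omega)p_{L1}<\omega p_{H1}/\gamma+\gamma(1-\omega)p_{L1},
\]
so that $\omega p_{H1}<\gamma(1-\omega)p_{L1}$. Therefore $1/W_{CC}(0)>1+1/(2\gamma)$ and $1/W_{IC}(0)>\gamma+1/2$. From $Ks<LT$, $T<h^\dagger-s$ and Lemma~\ref{lem:basic}(ii),
\begin{equation}\label{eq:ssmall}
s<\frac{h^\dagger}{1+\eta\kappa_{H1}}<\frac1{1+\gamma^2}.
\end{equation}
Since $1/W_{IC}(h)-1$ is proportional to $1-h$,
\begin{equation}\label{eq:M}
M>\gamma+\frac12-\frac{\gamma-1/2}{1+\gamma^2}>\gamma+\frac3{16}.
\end{equation}
The last step is the inequality $5\gamma^2-16\gamma+13>0$.

Let $Z=\gamma G_C-\eta G_I$ and $\psi=G_I(f)/G_I(s)$. Then $Z(f)=0$, $Z(s)=(\gamma-1)G_C(s)$ and $G_C(f)/G_C(s)=\psi/\gamma$, so $1<\psi<\gamma$. From $o=(\gamma\eta G_I-G_C)/Z$ we get
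\[
\frac1\vartheta=\frac{qT|Z'(f)|}{\psi Z(s)} .
\]
Each of the four wages contributes positively to the fall of $Z$ on $[s,f]$. Each is the reciprocal of an affine function, and so satisfies
\[
T|W'(f)|=|W(f)-W(s)|\,W(f)/W(s).
\]
The ratio $W(f)/W(s)$ is below one for $CC$ and $II$. For $IC$ it is at most $\psi$, because $W_{II}/W_{IC}$ decreases. For $CI$ it is
\[
\frac{B_s}{B_f}\le\frac{1-s}{1-f}=\frac{M-1}{1/W_{IC}(f)-1}\le\psi\,\frac{M-1}{M-\psi}.
\]
The share of $W_{CI}$ in the fall of $Z$ is at most $\gamma\{G_C(s)-G_C(f)\}/Z(s)=(\gamma-\psi)/(\gamma-1)$. It follows that
\[
\frac1\vartheta\le q(1+\chi),\qquad\chi=\frac{(\gamma-\psi)(\psi-1)}{(\gamma-1)(M-\psi)} .
\]
Write $g=\gamma-1$, $b=M-\gamma$ and $\xi=\gamma-\psi$. The identity
\[
g^2(b+\xi)-\xi(g-\xi)(g+4b)=g\xi^2+b(g-2\xi)^2
\]
and \eqref{eq:M} give
\[
\chi\le\frac g{g+4b}<\frac{\gamma-1}{\gamma-1/4}<1 .
\]
Hence $1/\vartheta<2q<\gamma$.

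If $\gamma\le1.85$, then $(\gamma-1)^2<3/4$. So $\chi<1/\gamma$ and $1/\vartheta<1\le\eta$. Now let $\gamma>1.85$. The ratio $A_hB_h/(C_hD_h)$ decreases in $h$, because $K$ and $L$ are positive. By \eqref{eq:feas}, \eqref{eq:r} and \eqref{eq:ssmall},
\[
\frac\gamma\eta\le\frac{r(s)}{r_0}\le\frac{1+s/h_*}{1-s/h^\dagger}<1+\frac{\kappa_{L1}}{\kappa_{H1}}+\frac1{\eta\kappa_{H1}}<\frac1q+\frac1{\eta\gamma^2}.
\]
Thus $\eta>q(\gamma-\gamma^{-2})$. Finally,
\[
\gamma-1-\chi>(\gamma-1)\Bigl(1-\frac1{\gamma-1/4}\Bigr)>0.31>\gamma^{-2},
\]
so $1/\vartheta\le q(1+\chi)<\eta$.
\end{proof}

\subsection{Comparison with sealing and full disclosure}

Let $h$ be as in the proposition and put $v=h-s\in[0,T)$. Then
\begin{equation}\label{eq:Fv}
F(h)=Lv-Ks-o(h)\{V_a(f)-V_a(h)\}.
\end{equation}
Lemma~\ref{lem:basic}(iii) gives
\begin{equation}\label{eq:KN}
Ks+\gamma N>\gamma N_0>\gamma^2L .
\end{equation}

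Suppose first that $N<0$. Then $\Pi\le0$ by Lemma~\ref{lem:basic}(iv), and $V_a$ has slope at least $N$ on $[s,f]$. So $F(h)\le Lv-Ks+|N|n(h)$. We have $Lv<Ks/\gamma^2$ by \eqref{eq:KN}, and $|N|<\sigma s<Ksm/(\gamma C)$ by Lemma~\ref{lem:basic}(iii). By Lemma~\ref{lem:concave}, $r(h)C_h\le\gamma C_f$, which gives $\{\gamma-r(h)\}C\ge\gamma m(f-h)$. Hence $n(h)\le(\gamma^2-1)C/(\gamma m)$. Together these bounds give $F(h)<0$.

Now suppose that $N\ge0$. By \eqref{eq:Va}, $V_a$ is nondecreasing on $[h,f]$. If $LT\le Ks$, then \eqref{eq:Fv} gives $F(h)<0$. Otherwise Lemma~\ref{lem:theta} applies. Since $n$ is concave and $n(s)=T$,
\begin{equation}\label{eq:chord}
n(h)\ge T-v+\vartheta v,\qquad\text{that is,}\qquad\{o(h)-1\}(f-h)\ge\vartheta v .
\end{equation}
We also use
\begin{equation}\label{eq:Fdiff}
F(h)-F(s)=Lv+V_a(h)-V_a(s)-\{o(h)-1\}\{V_a(f)-V_a(h)\}.
\end{equation}
Three cases remain.

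\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=4pt]
\item Suppose $Jv\ge\Pi$ and $Nv\ge\Pi$, as is always true when $\Pi\le0$. Then $V_a$ has slope $N$ on $[h,f]$. By \eqref{eq:chord} and $\vartheta\ge1/\gamma$,
\[
F(h)\le v(L-Ks-N/\gamma)-(1-v)Ks .
\]
This is negative by \eqref{eq:KN}.

\item Suppose $Nv<\Pi\le Jv$. Then $V_a(h)-V_a(s)=-\Pi$. By \eqref{eq:Fdiff} and Lemma~\ref{lem:basic}(iv), $F(h)-F(s)\le Lv-\Pi<0$.

\item Suppose $Jv<\Pi\le Nv$. Then $V_a$ has slope at least $N-J>0$ on $[h,f]$, and $V_a(h)-V_a(s)=(N-J)v-\Pi$. So \eqref{eq:Fv}, \eqref{eq:chord} and \eqref{eq:Fdiff} give
\begin{align*}
F(h)&\le-Ks+v\{L-(N-J)\vartheta\},\\
F(h)-F(s)&\le v\{L-J+(N-J)(1-\vartheta)\}.
\end{align*}
If $(N-J)\vartheta\ge L$, the first line gives $F(h)<0$. If $\vartheta\ge1$, the second gives $F(h)\le F(s)$. Otherwise
\[
(N-J)(1-\vartheta)<L/\vartheta-L\le\eta L-L\le J-L,
\]
and the second line again gives $F(h)\le F(s)$.\qed
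\end{enumerate}

\end{document}
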